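\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\vr}{vr}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[An elementary proof of the volume ratio bound]{An elementary proof of the $\sqrt{n\log n}$ bound\\ for the volume ratio of two convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galicer, Merzbacher and Pinasco proved that $\vr(K,L)\le C\sqrt{n\log(n+1)}$ for all convex bodies $K,L\subset\R^n$. The known proofs rest on stochastic localization. We give a short proof that uses only Gaussian integration by parts, the Sudakov--Fernique inequality and the Blaschke--Santal\'o inequality. The main step is a direct proof of the sharp reverse Urysohn inequality: in minimal mean width position, a Gaussian average of the gradient of the support function maps $\R^n$ into the body and has a large Jacobian.
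\end{abstract}

\maketitle

\section{Introduction}

The volume ratio of two convex bodies $K,L\subset\R^n$ is
\[
\vr(K,L)=\inf\bigl\{(|K|/|TL|)^{1/n}:\ T\text{ is an invertible affine map},\ TL\subseteq K\bigr\}.
\]
We give a new proof of the following theorem. No symmetry is assumed.

\begin{theorem}[Galicer--Merzbacher--Pinasco \cite{GMP}]\label{thm:main}
There is a universal constant $C$ such that, for all $n\ge2$ and all convex bodies $K,L\subset\R^n$,
\[
\vr(K,L)\le C\sqrt{n\log(n+1)}.
\]
\end{theorem}

\subsection*{Previous work}
Giannopoulos and Hartzoulaki \cite{GH} proved the bound $C\sqrt n\log(n+1)$, using Chevet's inequality and Pisier's $MM^*$ estimate. Theorem~\ref{thm:main} is the best bound known. The order $\sqrt n$ is necessary, and whether it is sufficient is an open problem \cite[Problem~39]{Survey}.

The proof in \cite{GMP} is a short deduction from deep results. It inserts into Chevet's inequality the mean-gauge estimate of Bizeul and Klartag \cite{BK}, proved by stochastic localization. That estimate involves a third-moment parameter, which Letwin \cite{Letwin} bounded using moment measures and the Monge--Amp\`ere equation. The Bourgain--Milman inequality completes the argument.

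Two other routes are described in \cite{GMP}. One uses Bizeul's mean width estimate \cite{Bizeul}, and still needs \cite{BK,Letwin}. The other uses the estimates of Paouris and Pathak \cite{PP} in Bobkov's maximal Gaussian measure position. It avoids \cite{Letwin}, but still needs stochastic localization and the Bourgain--Milman inequality. Brazitikos and Pandis \cite{BP} derive mean width and mean gauge bounds from the slicing theorem by a deterministic argument, but with $\log n$ in place of the required $\sqrt{\log n}$.

\subsection*{What is new}
The new contribution is the proof. It uses no stochastic calculus, no theory of isotropic or log-concave measures, no $M$-ellipsoid, no $MM^*$ estimate, no Bourgain--Milman inequality, and no reduction to symmetric bodies. Two arguments replace these tools.

\begin{itemize}
\item Proposition~\ref{prop:width} proves the sharp reverse Urysohn inequality of \cite{Bizeul,PP} by a change of variables.
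\item Lemma~\ref{lem:radius} obtains the required radius bound by contracting at most $\sqrt n$ directions.
\end{itemize}

The resulting simultaneous bound on width and radius is known from \cite{PP}. Given that bound, we conclude by the random-operator argument of \cite{GH,GMP}.

\subsection*{Notation and the two quoted results}
Throughout, $n\ge 2$ and
\[
s=\sqrt{\log(n+1)},\qquad\text{so that}\quad 1\le s\le\sqrt n .
\]
The letters $C,c$ denote positive universal constants. We write $|\cdot|$ for volume and for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\preceq$ for the positive semidefinite order. The vectors $G,G',Z$ are independent standard Gaussian vectors in $\R^n$. For a convex body $A$, put
\[
h_A(y)=\max_{x\in A}\langle x,y\rangle,\qquad w(A)=\E h_A(G),\qquad R(A)=\max_{x\in A}|x|,
\]
and $A^\circ=\{y:h_A(y)\le1\}$. If $0\in A$, then $h_A(G)\ge\max(0,\langle x,G\rangle)$ for each $x\in A$. Hence
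\begin{equation}\label{eq:Rw}
R(A)\le\sqrt{2\pi}\,w(A).
\end{equation}

We quote two classical results.

\smallskip\noindent
\textbf{Sudakov--Fernique inequality} \cite[Chapter~7]{Vershynin}. Let $(X_t)$ and $(Y_t)$ be centered Gaussian processes with continuous paths on a compact metric space. If $\E(X_t-X_{t'})^2\le\E(Y_t-Y_{t'})^2$ for all $t,t'$, then $\E\max_tX_t\le\E\max_tY_t$. A standard corollary is Sudakov's minoration: if $A$ contains $N$ points at mutual distances at least $r$, then
\begin{equation}\label{eq:sudakov}
r\sqrt{\log N}\le C_0\,w(A),
\end{equation}
where $C_0$ is universal.

\smallskip\noindent
\textbf{Blaschke--Santal\'o inequality} (see \cite{MP} for a short proof). Every convex body has a translate $K$ with $0$ in its interior such that
\begin{equation}\label{eq:santalo}
|K|\,|K^\circ|\le|B_2^n|^2\le(2\pi e/n)^n .
\end{equation}

\section{Gaussian smoothing of a matrix-valued function}

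For $0<\rho<1$ and a bounded measurable function $F$ on $\R^n$, with vector or matrix values, let
\[
P_\rho F(x)=\E F\bigl(\rho x+\sqrt{1-\rho^2}\,Z\bigr).
\]
The pair $(G,\rho G+\sqrt{1-\rho^2}Z)$ is exchangeable. So $P_\rho$ preserves Gaussian means and is self-adjoint with respect to the Gaussian measure.

We show that $P_\rho$ makes a bounded matrix-valued function nearly constant in operator norm once $\rho$ is small compared with $1/s$. The logarithm in Theorem~\ref{thm:main} comes from the first lemma, the noncommutative Khintchine inequality of Lust-Piquard and Pisier. We include its standard proof; see \cite{vH}.

\begin{lemma}\label{lem:nck}
Let $B_1,\dots,B_n$ be symmetric $n\times n$ matrices with $\sum_iB_i^2\preceq\beta^2I$, where $\beta>0$. Then $S=\sum_iG_iB_i$ satisfies $\E\|S\|\le\sqrt{2e}\,s\beta$.
\end{lemma}

\begin{proof}
Let $r\ge0$ be even, let $0\le q\le r$, and let $B$ be symmetric, with entries $b_{jl}$ in an orthonormal eigenbasis of $S$. Denote the eigenvalues of $S$ by $\lambda_j$. By the weighted arithmetic--geometric mean inequality,
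\[
\tr(BS^qBS^{r-q})=\sum_{j,l}b_{jl}^2\lambda_j^q\lambda_l^{r-q}\le\sum_{j,l}b_{jl}^2\lambda_j^r=\tr(B^2S^r).
\]
Gaussian integration by parts therefore gives
\[
\E\tr S^{r+2}=\sum_{i=1}^n\sum_{q=0}^r\E\tr(B_iS^qB_iS^{r-q})\le(r+1)\beta^2\,\E\tr S^r .
\]
By induction, $\E\|S\|^{2p}\le\E\tr S^{2p}\le n\beta^{2p}\cdot1\cdot3\cdots(2p-1)\le n\beta^{2p}p^p$. Take $p=\lceil s^2\rceil$, for which $n^{1/p}\le e$ and $p\le2s^2$.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $Q$ be a measurable map from $\R^n$ to the symmetric $n\times n$ matrices, with $\|Q(x)\|\le1$ for all $x$. For $0<\rho\le1/2$,
\[
\E\bigl\|P_\rho Q(G)-\E Q(G)\bigr\|\le5\rho s .
\]
\end{lemma}

\begin{proof}
Put $F=P_\rho Q$ and $\beta=\rho/\sqrt{1-\rho^2}\le2\rho/\sqrt3$. Differentiating the Gaussian kernel shows that $F$ is smooth and
\[
\partial_iF(x)=\beta\,\E\bigl[Z_i\,Q\bigl(\rho x+\sqrt{1-\rho^2}\,Z\bigr)\bigr].
\]
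The $Z_i$ are orthonormal in $L^2$. So Bessel's inequality gives $\sum_i|\partial_iF(x)v|^2\le\beta^2|v|^2$ for every $v\in\R^n$. In other words, $\sum_i(\partial_iF(x))^2\preceq\beta^2I$ for every $x$.

We now use the rotation argument of Maurey and Pisier \cite{Pisier}. For each $\theta$, the vector $X_\theta=G\sin\theta+G'\cos\theta$ and its derivative $Y_\theta=G\cos\theta-G'\sin\theta$ are independent standard Gaussian vectors. Since $\E Q(G)=\E F(G')$, Jensen's inequality gives
\[
\E\|F(G)-\E Q(G)\|\le\E\|F(G)-F(G')\|
\le\int_0^{\pi/2}\E\Bigl\|\sum_i(Y_\theta)_i\,\partial_iF(X_\theta)\Bigr\|\,d\theta .
\]
By Lemma~\ref{lem:nck}, applied conditionally on $X_\theta$, this is at most $\frac\pi2\sqrt{2e}\,s\beta\le5\rho s$.
\end{proof}

\section{A position with small width and small radius}

\begin{proposition}\label{prop:width}
Every convex body with $0$ in its interior has an invertible linear image $A$ such that
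\[
w(A)\le Cns\,|A|^{1/n}.
\]
\end{proposition}

We use the classical minimal mean width position \cite{GM}. In this position, the smoothed Hessian of $h_A$ has scalar mean. By Lemma~\ref{lem:smooth} and duality, further smoothing leaves it with few small eigenvalues. A sum over dyadic smoothing scales then has a large determinant, which forces $A$ to have large volume.

Some of these devices have appeared in other arguments. Bounding a volume by the Jacobian of a gradient map is familiar from \cite{Klartag}. The support function is smoothed by the heat flow in \cite{Bizeul}, and the small eigenvalues of a different dyadic sum of Hessians are counted in \cite{BP}.

\begin{proof}
\emph{Step 1: the position.} Let $A$ be the given body. The function $T\mapsto w(TA)$ is continuous on $SL_n(\R)$. It tends to infinity with $\|T\|$, by \eqref{eq:Rw}, so it attains its minimum. Replacing $A$ by a linear image and rescaling, we may assume that the minimum is attained at $T=I$ and that
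\[
w(A)=\sqrt2\,n .
\]
We must show that $|A|^{1/n}\ge c/s$.

The function $h=h_A$ is convex and Lipschitz. At almost every $y$ it is differentiable, with $\nabla h(y)\in A$, $\langle\nabla h(y),y\rangle=h(y)$, and $\nabla h(ty)=\nabla h(y)$ for $t>0$. If $\tr B=0$, then $\E h(e^{tB}G)=w(e^{tB^{\mathsf T}}A)$ is minimal at $t=0$. Differentiating, by dominated convergence, gives $\E\langle\nabla h(G),BG\rangle=0$. Thus $\E[\nabla h(G)G^{\mathsf T}]$ is a multiple of $I$. Its trace is $w(A)$, so
\begin{equation}\label{eq:position}
\E\bigl[\nabla h(G)G^{\mathsf T}\bigr]=\sqrt2\,I .
\end{equation}

\smallskip
\emph{Step 2: the smoothed Hessian.} The gradient and Hessian of the smooth convex function $x\mapsto\E h(x+Z)$ are
\[
u(x)=\E\nabla h(x+Z),\qquad H(x)=\E\bigl[\nabla h(x+Z)Z^{\mathsf T}\bigr].
\]
They satisfy
\begin{equation}\label{eq:H}
u(x)\in A,\qquad H(x)\succeq0,\qquad\tr H(x)\le\sqrt2\,n,\qquad\E H(G)=I .
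\end{equation}
The first two statements follow from convexity. The third holds because $\langle\nabla h(x+Z),Z\rangle\le h(Z)$. For the fourth, the symmetry between $G$ and $Z$ and \eqref{eq:position} give
\[
\E H(G)=\tfrac12\,\E\bigl[\nabla h(G+Z)(G+Z)^{\mathsf T}\bigr]=\tfrac1{\sqrt2}\,\E\bigl[\nabla h(G)G^{\mathsf T}\bigr]=I .
\]

Let $Q$ and $\rho$ be as in Lemma~\ref{lem:smooth}. Since $\E H(G)=I$ and $P_\rho$ is self-adjoint,
\begin{equation}\label{eq:key}
\E\tr\bigl[Q(G)\bigl(I-P_\rho H(G)\bigr)\bigr]
=\E\tr\bigl[\bigl(\E Q(G)-P_\rho Q(G)\bigr)H(G)\bigr]\le5\sqrt2\,\rho sn .
\end{equation}
The inequality follows from Lemma~\ref{lem:smooth}, \eqref{eq:H}, and the bound $\tr(BH)\le\|B\|\tr H$ for $H\succeq0$.

\smallskip
\emph{Step 3: a map into $A$.} For $k\ge1$ put $\rho_k=2^{-k}/s\le1/2$, and define
\[
U=\sum_{k\ge1}2^{-k}P_{\rho_k}u,\qquad M=\sum_{k\ge1}4^{-k}P_{\rho_k}H .
\]
Both series converge uniformly, and the Jacobian matrix of $P_\rho u$ is $\rho P_\rho H$. So $U$ is $C^1$, with Jacobian matrix $M/s$. Each $U(x)$ is an average of points of $A$, and therefore lies in $A$.

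Each $P_\rho H(x)$ is positive definite, because $H\succeq0$, $\E H(G)=I$, and the Gaussian kernel is everywhere positive. Hence so is $M(x)$. Integrating along a segment gives $\langle U(x)-U(y),x-y\rangle>0$ for $x\ne y$, so $U$ is injective. We change variables, use that the Gaussian density is at most $1$, and apply Jensen's inequality:
\begin{equation}\label{eq:volume}
|A|\ge\int_{\R^n}\det\bigl(M(x)/s\bigr)\,dx\ge s^{-n}\,\E\det M(G)\ge s^{-n}\exp\bigl(\E\log\det M(G)\bigr).
\end{equation}

\smallskip
\emph{Step 4: counting small eigenvalues.} Let $N_k(x)$ be the number of eigenvalues of $M(x)$ that are at most $4^{-k-1}$. Let $Q_k(x)$ be the corresponding spectral projection. It is a Borel function of $x$, and $\tr Q_k=N_k$. Since $4^{-k}P_{\rho_k}H\preceq M$, we have pointwise
\[
\tr(Q_k\,P_{\rho_k}H)\le4^k\tr(Q_kM)\le N_k/4 .
\]
Thus \eqref{eq:key}, with $Q=Q_k$ and $\rho=\rho_k$, gives $\frac34\E N_k(G)\le5\sqrt2\cdot2^{-k}n$. Hence
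\[
\E N_k(G)\le10\cdot2^{-k}n .
\]
Every $\lambda>0$ satisfies $\log_4(1/\lambda)\le2+\#\{k\ge1:\lambda\le4^{-k-1}\}$. Summing over the eigenvalues of $M(G)$ gives
\[
-\E\log_4\det M(G)\le2n+\sum_{k\ge1}\E N_k(G)\le12n .
\]
By \eqref{eq:volume}, $|A|^{1/n}\ge4^{-12}/s$.
\end{proof}

The next lemma improves \eqref{eq:Rw} by a factor of order $s$, and loses only a constant factor in $|A|^{1/n}$.

\begin{lemma}\label{lem:radius}
For every convex body $A$ containing $0$, there is a linear map $D$ such that
\[
\det D\ge e^{-n},\qquad w(DA)\le w(A),\qquad R(DA)\le C\,w(A)/s .
\]
\end{lemma}

\begin{proof}
Put $r=2C_0w(A)/s$, and choose a maximal set of points of $A$ at mutual distances at least $r$. By \eqref{eq:sudakov}, it has at most $e^{s^2/4}=(n+1)^{1/4}\le\sqrt n$ points. Let $\Pi$ be the orthogonal projection onto their linear span, and set
\[
D=s^{-1}\Pi+(I-\Pi).
\]
Then $\det D\ge s^{-\sqrt n}\ge e^{-n}$, because $\log s\le\sqrt n$.

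By maximality, $|(I-\Pi)x|\le r$ for every $x\in A$. Together with \eqref{eq:Rw}, this gives $R(DA)\le R(A)/s+r\le Cw(A)/s$.

Finally, $D$ is a convex combination of the orthogonal maps $I$ and $I-2\Pi$. Since $h_A$ is convex, $w(DA)=\E h_A(DG)\le w(A)$.
\end{proof}

Apply Proposition~\ref{prop:width}, then Lemma~\ref{lem:radius}, and rescale. We conclude that every convex body with $0$ in its interior has an invertible linear image $A$ with
\begin{equation}\label{eq:good}
|A|=1,\qquad w(A)\le Cns,\qquad R(A)\le Cn .
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}

Translate $K$ so that \eqref{eq:santalo} holds, and translate $L$ so that $0$ is in its interior. Applying invertible linear maps to $K$ and $L$ separately changes neither $\vr(K,L)$ nor $|K||K^\circ|$. Moreover, $T(K^\circ)=((T^{\mathsf T})^{-1}K)^\circ$. We may therefore assume that both $K^\circ$ and $L$ satisfy \eqref{eq:good}. In particular,
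\[
|L|=1,\qquad|K|^{1/n}\le2\pi e/n .
\]

Let $\Gamma$ be an $n\times n$ matrix with independent standard Gaussian entries, and put
\[
m=\max_{x\in L,\ y\in K^\circ}\langle\Gamma x,y\rangle .
\]
Almost surely, $\Gamma$ is invertible, $m>0$, and $m^{-1}\Gamma L\subseteq K^{\circ\circ}=K$. Hence $\vr(K,L)\,|\det\Gamma|^{1/n}\le m\,|K|^{1/n}$. Taking expectations,
\begin{equation}\label{eq:final}
\vr(K,L)\;\E|\det\Gamma|^{1/n}\le\frac{2\pi e}{n}\,\E m .
\end{equation}

We bound $\E m$ by the usual proof of Chevet's inequality. Let $R=\max\{R(L),R(K^\circ)\}$. For $x,x'\in L$ and $y,y'\in K^\circ$,
\[
\E\bigl(\langle\Gamma x,y\rangle-\langle\Gamma x',y'\rangle\bigr)^2
\le\bigl(|x-x'||y|+|x'||y-y'|\bigr)^2
\le2R^2\bigl(|x-x'|^2+|y-y'|^2\bigr).
\]
Compare with the process $\sqrt2R(\langle G,x\rangle+\langle G',y\rangle)$. The Sudakov--Fernique inequality and \eqref{eq:good} give
\[
\E m\le\sqrt2\,R\,\bigl(w(L)+w(K^\circ)\bigr)\le Cn^2s .
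\]

By Gram--Schmidt orthogonalization, $|\det\Gamma|=\chi_1\cdots\chi_n$, where $\chi_k^2$ has the law of $G_1^2+\dots+G_k^2$. Concavity of the logarithm gives $\E\log\chi_k^2\ge\log k+\E\log G_1^2$, and the last term is a finite constant. By Jensen's inequality,
\[
\E|\det\Gamma|^{1/n}\ge(n!)^{1/(2n)}\,e^{\E\log|G_1|}\ge c\sqrt n .
\]

Substituting these two estimates into \eqref{eq:final}, we obtain
\[
\vr(K,L)\le C\sqrt n\,s=C\sqrt{n\log(n+1)} .
\]
This proves Theorem~\ref{thm:main}.\qed

\end{document}
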